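\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathcal B}
\newcommand{\Bs}{\mathcal B_{\rm s}}
\newcommand{\Hf}{H_{\rm f}}
\newcommand{\m}{{\rm m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Ground state multiplicity in massless quantum field models:
the optimal infrared condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle system with Hamiltonian $A$ is coupled linearly to a massless Bose field with dispersion $\omega$. Hiroshima proved that at weak coupling the ground state multiplicity $\m(H)$ is at most $\m(A)$, provided that the coupling function satisfies $v/\omega\in L^2$. We determine how far this infrared condition can be relaxed. The bound holds whenever $\int_{\omega<r}|v|^2/\omega=O(r)$, which includes the physical singularity $|k|^{-1/2}$. No weaker rate suffices: for each such rate there is a generalized spin-boson model whose multiplicity is unbounded as the coupling tends to zero. If $\m(A)=1$, or if the degeneracy is lifted at second order, no infrared condition is needed. In that case we also characterize the existence of the ground state and show that its expected boson number is finite.
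\end{abstract}

{\footnotesize\tableofcontents}

\section{Preliminaries}

\subsection{Fock spaces and notation}

Scalar products are linear in the second entry. For a self-adjoint operator $T$ bounded from below, $Q(T)$ is the form domain, $T[\Psi]$ the quadratic form, and $\mu_1(T)\le\mu_2(T)\le\cdots$ the min-max values. We put
\[
E(T):=\mu_1(T),\qquad \m(T):=\dim\ker(T-E(T)),
\]
and $P_T$ is the projection onto $\ker(T-E(T))$. Sums and inequalities of operators are meant in the sense of forms. Identity factors in tensor products are omitted.

Let $(M,dk)$ be a $\sigma$-finite measure space with separable $L^2(M)$, and let $\omega:M\to(0,\infty)$ be measurable. For $S\subset M$ let $\FF_S$ be the boson Fock space over $L^2(S)$, so that $\FF_{S\cup S'}=\FF_S\otimes\FF_{S'}$ for disjoint $S,S'$. In each of these spaces $\Omega$ is the vacuum, $P_\Omega$ its projection and $N$ the number operator. Set $\Hf^S:=d\Gamma(1_S\omega)$ and $\Hf:=\Hf^M$. An interval $I$ in place of $S$ stands for $\omega^{-1}(I)$.

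With $(a(k)\Psi)^{(p)}:=\sqrt{p+1}\,\Psi^{(p+1)}(k,\cdot)$ we have
\[
N[\Psi]=\int\|a(k)\Psi\|^2dk,\qquad
\Hf^S[\Psi]=\int_S\omega(k)\|a(k)\Psi\|^2dk,
\]
where both sides may be infinite. Let $a(f):=\int\overline{f(k)}a(k)dk$ and $W(f):=e^{a^*(f)-a(f)}$. If $f,\omega^{1/2}f\in L^2$, then $W(f)$ preserves $Q(\Hf)$, and on this space
\begin{equation}\label{shift}
a(k)W(f)=W(f)(a(k)+f(k)).
\end{equation}

\subsection{Linearly coupled systems}

The particle system is described as follows.
\begin{description}
\item[(A1)] $A$ is a self-adjoint operator in a separable Hilbert space $\HH$, and $E(A)=0$.
\end{description}
Fix an energy $\gamma>0$ and put $\|u\|_+:=\|(1+A/\gamma)^{1/2}u\|$. Let $\BB$ be the Banach space of operators $X$ with domain $Q(A)$ such that $X^*$ is defined on $Q(A)$ and
\[
|X|:=\sup_{\|u\|_+=1}\max\{\|Xu\|,\|X^*u\|\}<\infty .
\]
Its symmetric elements form the real Banach space $\Bs$. The real and imaginary parts of $X$ belong to $\Bs$ and have norm at most $|X|$. Different values of $\gamma$ give equivalent norms.
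\begin{description}
\item[(A2)] $v:M\to\BB$ is such that $v(\cdot)u$ and $v(\cdot)^*u$ are measurable for $u\in Q(A)$, and
$\eps:=\int|v(k)|^2\omega(k)^{-1}dk<\infty$.
\end{description}
The interaction $\int(v(k)a^*(k)+v(k)^*a(k))dk$ is defined as the form
\[
\Phi(v)[\Psi]:=2\,{\rm Re}\int(v(k)\Psi,a(k)\Psi)dk
\]
on $Q(H_0)$, where $H_0:=A+\Hf$ acts in $\HH\otimes\FF_M$. With $\eps_S:=\int_S|v|^2/\omega$, the Schwarz inequality gives, for $g\in\R$,
\begin{equation}\label{basic}
|g\Phi(1_Sv)[\Psi]|\le2|g|\eps_S^{1/2}\|\Psi\|_+\Hf^S[\Psi]^{1/2}
\le\tfrac12\Hf^S[\Psi]+2g^2\eps_S\|\Psi\|_+^2 .
\end{equation}
For $g^2\eps\le\gamma/4$ the KLMN theorem therefore defines
\[
H:=H_0+g\Phi(v),\qquad Q(H)=Q(H_0).
\]
This class contains the generalized spin-boson (GSB) models of \cite{AH} and the Nelson model with an ultraviolet cutoff. We shall often assume
\begin{description}
\item[(Gap)] $\inf\sigma_{\rm ess}(A)>0$.
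\end{description}

\subsection{Regular and singular cases}

Assumption (A2) serves only to define $H$. The infrared behaviour is measured by
\[
\eps(r):=\int_{\omega(k)<r}\frac{|v(k)|^2}{\omega(k)}dk .
\]
It tends to zero as $r\downarrow0$, possibly very slowly. We distinguish the regular condition and the critical condition:
\begin{description}
\item[(IR)] $\int|v(k)|^2\omega(k)^{-2}dk<\infty$.
\item[(C)] $\eps(r)=O(r)$ as $r\downarrow0$.
\end{description}
Condition (IR) implies $\eps(r)=o(r)$. Suppose that $M=\R^3$, $\omega(k)=|k|$ and $|v(k)|\sim|k|^{-a}$ near the origin. Then (IR), (C) and (A2) require $a<1/2$, $a\le1/2$ and $a<1$, respectively. The physical exponent is $a=1/2$.

\subsection{Multiplicity}

Hiroshima \cite{H} proved $\m(H)\le\m(A)$ for small $g$ in an abstract setting. His proof uses the overlap argument of \cite{HS}, where the idea is attributed to Bach: if all ground states contain few bosons, then $P_A\otimes P_\Omega$ is injective on the ground state space. For GSB models he obtains the bound on the boson number from (IR) and from smoothness assumptions. Finiteness of $\m(H)$ for a class of massless models is shown in \cite{T}. Hasler and Lange treat a degeneracy of $A$ that is lifted at second order \cite{HL1} or protected by a symmetry \cite{HL2}. Their infrared conditions are stronger than (IR).

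The results we know of beyond (IR) rely on additional structure. Perron--Frobenius arguments give uniqueness when the semigroup improves positivity; see \cite{M}. Hasler and Herbst \cite{HH1,HH2} obtain existence and uniqueness at $a=1/2$ for models whose renormalization flow contains no terms linear in the field. For the two-level spin-boson model, existence at small coupling is known for all $a<1$ \cite{HHS1,HHS2}, and it fails at large coupling \cite{BHKP}. These papers use the relation with an Ising model, as does the earlier work \cite{S}; see also \cite{HP}.

Bach, Ballesteros, K\"onenberg and Menrath \cite{BBKM} treat $a=1/2$ under a parity symmetry. They also outline a program for constructing a non-Fock ground state at $a=1/2$ for a finite-level atom with $\m(A)=1$ and no symmetry.

\subsection{Main results and strategies}

Assume (A1), (A2) and (Gap). We prove the following, without any assumption of positivity, symmetry or smoothness.
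\begin{description}
\item[(m1)] Under (C), $\m(H)\le\m(A)$ for $|g|$ below an explicit threshold (Theorem \ref{main1}).
\item[(m2)] If $\m(A)=1$, then $\m(H)\le1$ for small $g$, with no infrared condition. A ground state exists if and only if a scalar function $z$, determined by the ground state energy, lies in $L^2$. The ground state then belongs to $D(N^{1/2})$ (Theorem \ref{main2}).
\item[(m3)] In (m1) the rate $O(r)$ cannot be replaced by any weaker one (Theorem \ref{main3}).
\end{description}
Theorem \ref{second} strengthens (m1) and (m2) by replacing $\m(A)$ with the multiplicity that survives second order perturbation theory.

All three proofs add the bosons one energy shell at a time, as in Pizzo's method \cite{P,BFP}. For (m1) we propagate a spectral gap through the shells, which is done in \cite{BFP,BBKM} for a simple ground state. We then compare the ground states of $H$ with the low-lying states of the cutoff Hamiltonians, instead of the vacuum. No bound on the boson number is required.

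When (C) fails, the interaction with a shell can be much larger than the gap. For (m2) we propagate in addition the inequality
\[
E(H+X)\ge E(H)+s(X)-\chi|X|^2,\qquad X\in\Bs ,
\]
where $s$ is linear. Once the mean field is removed by a Weyl operator, this inequality makes the next shell $S$ a small perturbation. Adding the shell increases $\chi$ by only $O(\eps_S)$, and these increments are summable by (A2). The use of a susceptibility bound in the pull-through formula is due to \cite{HHS1}. The new point here is the inductive proof of such a bound for a general system.

For (m3) we construct a model with finitely many modes and a large ground state multiplicity. We place such models on widely separated energy scales. An irreducible symmetry and a selection rule keep the scales from disturbing one another.

Sections 2, 3 and 4 contain the proofs of (m1), (m2) and (m3). Section 5 gives examples.

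\section{Proof of $\m(H)\le\m(A)$ under the critical condition}

\subsection{Cutoff Hamiltonians}

For $0\le r\le\infty$ let $H(r)$ be the Hamiltonian in $\HH\otimes\FF_{[r,\infty)}$ obtained by replacing $M$ with $\{\omega\ge r\}$. Put $K(r):=H(r)-E(H(r))$. Thus $H(0)=H$ and $H(\infty)=A$. Trial vectors $\Psi\otimes\Omega$ show that
\[
E(H(r'))\le E(H(r))\le0,\qquad r'<r.
\]

\begin{lemma}\label{forms}
Let $g^2\eps\le\gamma/8$ and $0\le r'<r\le\infty$. Then
\begin{align}
1+A/\gamma&\le2(1+K(r)/\gamma),\label{AK}\\
K(r')&\ge\tfrac12\big(K(r)+\Hf^{[r',r)}\big)-4g^2\eps(r).\label{KK}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{basic}, $K(r)\ge H(r)\ge A-2g^2\eps(1+A/\gamma)$, which implies \eqref{AK}. By \eqref{basic} and \eqref{AK},
\[
K(r')\ge H(r')-E(H(r))\ge K(r)+\tfrac12\Hf^{[r',r)}-4g^2\eps(r)(1+K(r)/\gamma).
\]
Since $4g^2\eps(r)/\gamma\le1/2$, we get \eqref{KK}.
\end{proof}

\subsection{An abstract result}

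Put $\rho_n:=4^{-n}\gamma$ for $n\ge0$. The cutoffs are $r_0:=\infty$ and $r_n:=\rho_n$ for $n\ge1$. The next lemma does not depend on the form of the interaction.

\begin{lemma}\label{abstract}
For $r\in\{0,r_0,r_1,\dots\}$ let $K(r)\ge0$ be any self-adjoint operator in $\HH\otimes\FF_{[r,\infty)}$. Suppose that $\mu_{m+1}(K(\infty))\ge\gamma$, and that
\begin{equation}\label{hyp}
K(r')\ge\tfrac12\big(K(r_n)+\Hf^{[r',r_n)}\big)-\rho_n/16
\end{equation}
for all $n\ge0$ and $r'\in\{r_{n+1},0\}$. Then $\dim\ker K(0)\le m$.
\end{lemma}

\begin{proof}
Let $P_n$ be the spectral projection of $K(r_n)$ for $[0,\rho_{n+1})$. We claim that ${\rm rank}\,P_n\le m$. This holds for $n=0$. Since
\[
K(r_n)+\Hf^{[r_{n+1},r_n)}\ge\rho_{n+1}(1-P_n\otimes P_\Omega),
\]
\eqref{hyp} shows that the form of $K(r_{n+1})$ is at least $\rho_{n+1}/2-\rho_n/16=\rho_{n+2}$ on unit vectors in $\ker(P_n\otimes P_\Omega)$. Hence ${\rm rank}\,P_{n+1}\le{\rm rank}\,P_n$, and the claim follows.

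Let $\Psi\in\ker K(0)$ be a unit vector. By \eqref{hyp} with $r'=0$,
\[
\rho_{n+1}\|(1-P_n)\Psi\|^2\le K(r_n)[\Psi]\le\rho_n/8 .
\]
Thus $\|(P_n\otimes1)\Psi\|^2\ge1/2$ for every $n$.

Let $Y\subset\ker K(0)$ be a finite-dimensional subspace. The vacuum projection of $\FF_{[0,r_n)}$ tends strongly to $1$, hence uniformly on the unit sphere of $Y$. So $P_n\otimes P_\Omega$ is injective on $Y$ for large $n$, and $\dim Y\le m$.
\end{proof}

\subsection{Main theorem I}

\begin{theorem}\label{main1}
Assume (A1), (A2) and $\mu_{m+1}(A)\ge\gamma$. If
\begin{equation}\label{thr}
64g^2\eps(r)\le\min\{r,\gamma\}\qquad\text{for all }r>0,
\end{equation}
then $\m(H)\le m$. In particular, (Gap) and (C) imply $\m(H)\le\m(A)$ for all sufficiently small $|g|$.
\end{theorem}

\begin{proof}
By \eqref{thr}, $4g^2\eps(r_n)\le\rho_n/16$ for all $n\ge0$. So \eqref{KK} implies \eqref{hyp}, and Lemma \ref{abstract} applies. Under (Gap) we can take $m=\m(A)$, and under (C) the function $\eps(r)/\min\{r,\gamma\}$ is bounded.
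\end{proof}

\section{Proof of $\m(H)\le1$ without infrared conditions}

In this section $\mu_2(A)\ge\gamma$, so that $\m(A)=1$. Replacing $(A,\omega,v)$ by $(A/\gamma,\omega/\gamma,gv/\gamma)$ reduces the problem to $g=\gamma=1$ and changes $\eps$ into $g^2\eps/\gamma$. We use this normalization everywhere except in the statement of Theorem \ref{main2}. In particular
\begin{equation}\label{overlap}
1-P_A\otimes P_\Omega\le A+N .
\end{equation}
The letter $C$ denotes absolute constants.

\subsection{Weyl operators and stability}

For $z$ with $\omega^{1/2}z\in L^2$ put
\[
B_z:=\int(\bar zv+zv^*)dk\in\Bs,\qquad |B_z|\le2\int|z||v|dk,
\]
and define on $Q(H_0)$ the form
\begin{equation}\label{Hz}
H^z:=H+\Phi(\omega z)+gB_z+\|\omega^{1/2}z\|^2 .
\end{equation}
If also $z\in L^2$, then \eqref{shift} gives $H^z=W(z)^*HW(z)$.

We need the well-known pull-through formula for Hamiltonians defined by forms, so we include a proof.

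\begin{lemma}\label{pull}
Let $B\in\Bs$, and suppose that $K=H_0+B+\Phi(v)$ is a nonnegative closed form on $Q(H_0)$. If $\Psi\in\ker K$, then for almost every $k$,
\[
a(k)\Psi=-(K+\omega(k))^{-1}v(k)\Psi .
\]
\end{lemma}

\begin{proof}
Let $\Theta\in D(K)$, and let $f\in L^2$ be supported in some set $\{1/R\le\omega\le R\}$. For real $t$ the form of $K$ vanishes on the pair $(W(tf)\Theta,\Psi)$. By \eqref{shift} this means
\[
\big((K+t\Phi(\omega f)+tB_f+t^2\|\omega^{1/2}f\|^2)\Theta,\;W(-tf)\Psi\big)=0 .
\]
Both $\Theta$ and $\Psi$ lie in $Q(H_0)$, hence in the domains of $B_f$ and of the field operators involved. Differentiate at $t=0$ and take the part antilinear in $f$. This gives
\[
\int\overline{f(k)}\,\big\{((K+\omega(k))\Theta,a(k)\Psi)+(\Theta,v(k)\Psi)\big\}dk=0 .
\]
So for almost every $k$ the expression in braces vanishes for all $\Theta$ in a countable graph-dense subset of $D(K)$. The lemma follows.
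\end{proof}

Let $K\ge0$ be self-adjoint with $Q(K)\subset Q(A\otimes1)$. Let $s$ be a linear functional on $\BB$ that is real on $\Bs$, and write $\tilde X:=X-s(X)$. We call the pair $(K,s)$ \emph{$\chi$-stable} if
\[
K+\tilde X\ge-\chi|X|^2\qquad\text{for all }X\in\Bs .
\]
Replacing $X$ by $tX$ and taking the discriminant, we see that this is equivalent to
\begin{equation}\label{disc}
|\tilde X[u]|\le2\sqrt\chi\,|X|\,\|u\|\,\|K^{1/2}u\|,\qquad X\in\Bs,\ u\in Q(K).
\end{equation}

\begin{lemma}\label{sesq}
Let $(K,s)$ be $\chi$-stable and $X\in\BB$. Then
\begin{equation}\label{ses}
|(u,\tilde Xw)|\le2\sqrt\chi\,|X|\big(\|u\|\|K^{1/2}w\|+\|K^{1/2}u\|\|w\|\big),\qquad u,w\in Q(K).
\end{equation}
If $\Psi\in\ker K$ is a unit vector and $\lambda>0$, then
\begin{equation}\label{res}
\|(K+\lambda)^{-1}\tilde X\Psi\|^2\le\chi|X|^2/\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Let $X\in\Bs$ first. Apply \eqref{disc} to $tu\pm w/t$ with $t>0$. Polarization, the Schwarz inequality and the parallelogram law give
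\[
{\rm Re}(u,\tilde Xw)\le\sqrt\chi\,|X|\,(t^2\|u\|^2+t^{-2}\|w\|^2)^{1/2}(t^2K[u]+t^{-2}K[w])^{1/2}.
\]
Take the infimum over $t$ and adjust the phase of $u$. This proves \eqref{ses} without the factor $2$. A general $X$ is split into real and imaginary parts. For \eqref{res}, take $w=\Psi$ and $u=(K+\lambda)^{-1}u'$, and use $\|K^{1/2}(K+\lambda)^{-1}\|\le1/(2\sqrt\lambda)$.
\end{proof}

\subsection{Adding one shell}

For $n\ge1$ put
\[
H_n:=H(r_n),\qquad S_n:=\{r_{n+1}\le\omega<r_n\},\qquad\eps_n:=\eps_{S_n},
\]
where now $r_n=4^{-n}$. For $B\in\Bs$ let $E_n(B):=E(H_n+B)$ and $K_{n,B}:=H_n+B-E_n(B)$. These are well defined, because $|B[u]|\le|B|\|u\|\|u\|_+$ makes $B$ infinitesimally form bounded. By the \emph{state} of a unit vector $\psi$ we mean the functional $X\mapsto(\psi,X\psi)$ on $\BB$.

\begin{lemma}\label{shell}
There is an absolute constant $C_1$ with the following property. Suppose that $K=K_{n,B}$ satisfies $\mu_2(K)\ge r_{n+1}$, and let $s$ be the state of its ground state $\psi$. Suppose that $(K,s)$ is $\chi$-stable with $\chi\le400$, and that $\eps_n\le5120^{-2}$. Put
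\[
T:=K+\Hf^{S_n}+\Phi(1_{S_n}\tilde v).
\]
Then $\mu_2(T)-E(T)\ge r_{n+2}$. If $s'$ is the state of the ground state of $T$, then $(T-E(T),s')$ is $(\chi+C_1\eps_n)$-stable, and
\[
|s'(X)-s(X)|\le C_1\eps_nr_n^{1/2}|X|,\qquad X\in\BB .
\]
\end{lemma}

\begin{proof}
The case $\eps_n=0$ is trivial. Write $r:=r_{n+1}$, $L:=K+\Hf^{S_n}$ and $\Phi:=\Phi(1_{S_n}\tilde v)$. Fix $X\in\Bs$ with $|X|=1$.

\medskip\noindent{\bf (Step 1)} \emph{Relative bounds.}
For a unit vector $\Psi\in Q(L)$ let $\Psi_p$ be its component with $p$ bosons in $S_n$. Put
\[
\alpha_p:=\|\Psi_p\|,\qquad\beta_p:=\|K^{1/2}\Psi_p\|,\qquad\nu:=\sum_pp\alpha_p^2 ,
\]
so that $L[\Psi]\ge\|\beta\|^2+r\nu$. For a real sequence $y\in\ell^2$ let
\[
D(y):=\sum_{p\ge0}\sqrt{p+1}\,(\alpha_py_{p+1}+y_p\alpha_{p+1}).
\]
This expression is linear in $y$, and
\begin{equation}\label{D}
|D(y)|\le2\sqrt{\nu+1}\,\|y\|,\qquad D(\alpha)\le2\sqrt\nu .
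\end{equation}
Apply \eqref{disc} and \eqref{ses} at fixed momenta of the bosons in $S_n$, and integrate using the Schwarz inequality. Since $\int_{S_n}|v|^2\le4r\eps_n$, we obtain
\begin{equation}\label{fib}
|\tilde X[\Psi]|\le2\sqrt\chi\sum_p\alpha_p\beta_p,\qquad
|\Phi[\Psi]|\le\tau D(\beta),\qquad\tau:=160\sqrt{r\eps_n}.
\end{equation}
In particular
\begin{equation}\label{rel}
\pm\tilde X\le20r^{-1/2}(L+r),\qquad\pm\Phi\le160\sqrt{\eps_n}\,(L+r).
\end{equation}

\medskip\noindent{\bf (Step 2)} \emph{Small perturbations.}
Put $t_0:=\sqrt r/320$ and $\zeta_0:=1/(2560\sqrt{\eps_n})\ge2$. For complex $|t|<t_0$ and $|\zeta|<\zeta_0$ let $U:=t\tilde X+\zeta\Phi$. By \eqref{rel},
\[
\|(L+r)^{-1/2}U(L+r)^{-1/2}\|\le1/8 .
\]
The operator $L$ has the simple eigenvalue $0$, and the rest of its spectrum lies in $[r,\infty)$. Hence $\|(L+r)(L-\lambda)^{-1}\|\le4$ on the circle $|\lambda|=r/2$. By a Neumann series this circle lies in the resolvent set of $L+U$. It therefore encloses exactly one eigenvalue $e(t,\zeta)$, which is simple and holomorphic in $(t,\zeta)$; see \cite[Chapter VII, \S4]{K}. Conjugation by the parity $(-1)^N$ of $\FF_{S_n}$ shows that $e$ is even in $\zeta$.

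For real $t,\zeta$ we have $L+U\ge\frac78L-\frac r8$ and $(L+U)[\psi\otimes\Omega]=0$. Thus
\[
e(t,\zeta)=E(L+U)\le0,\qquad\mu_2(L+U)\ge3r/4 .
\]
The case $(t,\zeta)=(0,1)$ gives the assertion on the gap of $T$.

Let $f(t):=e(t,1)-e(t,0)$. Since $|e|<r/2$, the Schwarz lemma in the variable $\zeta^2$ gives $|f(t)|\le r/\zeta_0^2\le C\eps_nr$. Cauchy's estimates then give
\begin{equation}\label{cauchy}
|f'(0)|\le C\eps_n\sqrt r,\qquad
|f(t)-f(0)-tf'(0)|\le C\eps_n|t|^2\quad(|t|\le t_0/2).
\end{equation}
We have $f(0)=E(T)$, and first order perturbation theory gives $f'(0)=s'(X)-s(X)$. This proves the estimate on $s'-s$.

The asserted stability amounts to
\begin{equation}\label{goal}
E(T+t\tilde X)\ge E(T)+tf'(0)-(\chi+C\eps_n)t^2,\qquad t\in\R .
\end{equation}
For $|t|\le t_0/2$ this follows from \eqref{cauchy}, because $e(t,0)\ge-\chi t^2$ by the stability of $(K,s)$.

\medskip\noindent{\bf (Step 3)} \emph{Large perturbations.}
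Let $t\in\R$ with $|t|\ge t_0/2$. Put $b:=\sqrt\chi\,|t|$ and $y:=\beta-b\alpha$. By \eqref{D}, \eqref{fib} and $\tau^2\le r/2$,
\begin{align*}
(T+t\tilde X)[\Psi]
&\ge-b^2+\|y\|^2+r\nu-2\tau b\sqrt\nu-2\tau\sqrt{\nu+1}\,\|y\|\\
&\ge-b^2-\tau^2+(r-\tau^2)\nu-2\tau b\sqrt\nu\\
&\ge-b^2-\tau^2-2\tau^2b^2/r .
\end{align*}
Since $r\le Ct^2$, each of $\tau^2$, $\tau^2b^2/r$ and $|tf'(0)|$ is at most $C\eps_nt^2$. Moreover $E(T)\le0$. So \eqref{goal} holds in this range too.
\end{proof}

\subsection{Uniform stability}

From now on we assume
\[
\eps\le c_0:=\min\{5120^{-2},1/C_1\}.
\]
Let $B\in\Bs$ with $|B|\le1/64$, and put $\eta:=2\eps+|B|\le1/32$. The ground state of $H_0$ as a trial vector gives $E_n(B)\le|B|$. Together with \eqref{basic} this yields
\begin{equation}\label{apriori}
K_{n,B}\ge(1-\eta)A+\tfrac12\Hf^{[r_n,\infty)}-2\eta .
\end{equation}
Hence every normalized ground state $\psi$ of $K_{n,B}$ satisfies
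\begin{equation}\label{Apsi}
A[\psi]\le3\eta,\qquad\|X\psi\|\le2|X|\quad(X\in\BB).
\end{equation}
Put
\[
R_n:=\frac1{64}-4\sum_{1\le j<n}\eps_j>0,\qquad
\chi_n:=289+C_1\sum_{1\le j<n}\eps_j\le400 .
\]

\begin{proposition}\label{ind}
Let $n\ge1$ and $B\in\Bs$.
\begin{description}
\item[(1)] If $|B|\le R_n$, then $\mu_2(K_{n,B})\ge r_{n+1}$, and $(K_{n,B},s_{n,B})$ is $\chi_n$-stable. Here $s_{n,B}$ is the state of the ground state of $K_{n,B}$.
\item[(2)] If $|B|\le R_{n+1}$, there is $B'\in\Bs$ with $|B'-B|\le4\eps_n$ such that
\[
|s_{n+1,B}(X)-s_{n,B'}(X)|\le C_1\eps_nr_n^{1/2}|X|,\qquad X\in\BB .
\]
\end{description}
\end{proposition}

\begin{proof}
Let $n=1$ and $K=K_{1,B}$. By \eqref{apriori}, $K\ge\frac18(1-P_A\otimes P_\Omega)-\frac1{16}$. So $\mu_2(K)\ge r_2$, and $K$ has a simple ground state $\psi$. Write $u=c\psi+u'$ with $u'\perp\psi$. The gap and \eqref{apriori} give
\[
\|u'\|\le4\|K^{1/2}u\|,\qquad\|u'\|_+^2\le2(\|u'\|^2+K[u])\le36K[u].
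\]
For $X\in\Bs$ we have $\|\tilde X\psi\|\le\|X\psi\|\le2|X|$ and $|\tilde X|\le3|X|$. Therefore
\[
|\tilde X[u]|\le2|c|\|\tilde X\psi\|\|u'\|+\|u'\|\|\tilde Xu'\|\le34|X|\|u\|\|K^{1/2}u\| .
\]
This is \eqref{disc} with $\chi=17^2=\chi_1$.

Assume now (1) for some $n$. We prove (2) for $n$ and (1) for $n+1$. Let $|B_1|,|B_2|\le R_n$ and $X\in\Bs$. The variational principle and stability at $B_1$ give
\[
s_{n,B_2}(X)\ge E_n(B_2+X)-E_n(B_2)\ge s_{n,B_1}(X)-400|B_2-B_1+X|^2 .
\]
Use this for $\pm X$ with $|X|=|B_2-B_1|$. By linearity we obtain
\begin{equation}\label{lip}
|s_{n,B_1}(X)-s_{n,B_2}(X)|\le3200|B_1-B_2||X|,\qquad X\in\BB .
\end{equation}

Let $|B|\le R_{n+1}$. On the closed ball $|B'-B|\le4\eps_n$ in $\Bs$ consider the map
\[
B'\mapsto B+B_z,\qquad z:=-1_{S_n}\,s_{n,B'}(v)/\omega .
\]
It maps the ball into itself by \eqref{Apsi}. By \eqref{lip} its Lipschitz constant is at most $6400\eps_n<1$. Let $B'$ be its fixed point. For the corresponding $z\in L^2(S_n)$, formula \eqref{Hz} gives
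\[
W(z)^*(H_{n+1}+B)W(z)=K_{n,B'}+\Hf^{S_n}+\Phi\big(1_{S_n}(v-s_{n,B'}(v))\big)+{\rm const}.
\]
Since $W(z)$ commutes with every $X\in\BB$, both assertions follow from Lemma \ref{shell}.
\end{proof}

\subsection{Main theorem II}

\begin{theorem}\label{main2}
There is an absolute constant $c_0>0$ with the following property. Assume (A1), (A2), $\mu_2(A)\ge\gamma$ and $g^2\eps\le c_0\gamma$. Then
\[
s(X):=\frac d{dt}E(H+tX)\Big|_{t=0},\qquad X\in\Bs,
\]
exists and extends to a linear functional on $\BB$ of norm at most $2$. Put
\[
z(k):=-g\,s(v(k))/\omega(k).
\]
\begin{description}
\item[(1)] The operator $H^z$ defined by \eqref{Hz} satisfies $E(H^z)=E(H)$ and $\m(H^z)=1$.
\item[(2)] $\m(H)=1$ if $z\in L^2(M)$, and $\m(H)=0$ otherwise.
\item[(3)] A normalized ground state $\varphi$ of $H$ belongs to $D(N^{1/2})$, and
\[
\|z\|^2\le\|N^{1/2}\varphi\|^2\le\|z\|^2+400g^2\eps/\gamma .
\]
\end{description}
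\end{theorem}

\begin{proof}
We return to $g=\gamma=1$, and we may assume $\eps>0$.

\medskip\noindent{\bf (Step 1)} \emph{Removal of the cutoff.}
Vectors of $Q(H_0)$ without bosons in $\{\omega<r_n\}$, for some $n$, are a form core of $H_0$. Hence $E_n(X)\to E(H+X)$ for every $X\in\Bs$. By Proposition \ref{ind},
\[
-400t^2|X|^2\le E_n(tX)-E_n(0)-ts_{n,0}(X)\le0,\qquad t\in\R .
\]
These inequalities pass to any limit point of the bounded sequence $s_{n,0}(X)$. So the derivative $s(X)$ exists, $s_{n,0}(X)\to s(X)$, and $(H-E(H),s)$ is $400$-stable. In particular $z$ is measurable, $|z|\le2|v|/\omega$ and $\|\omega^{1/2}z\|^2\le4\eps$. By \eqref{basic} we also have $H-E(H)\ge\frac12A-2\eps$.

The form $K^z:=H^z-E(H)$ equals $H_0+B_z+\Phi(\tilde v)$ plus a constant. It is closed on $Q(H_0)$, since $|\tilde v|\le3|v|$. Let $z_n:=1_{\{\omega\ge r_n\}}z\in L^2$. By \eqref{basic} and \eqref{Hz}, $H[W(z_n)\Psi]\to H^z[\Psi]$ for every $\Psi\in Q(H_0)$. Since $W(z_n)$ commutes with $A$ and with $\BB$, we conclude that
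\begin{equation}\label{Kz}
K^z\ge0,\qquad K^z\ge\tfrac12A-2\eps,\qquad(K^z,s)\text{ is $400$-stable}.
\end{equation}

\medskip\noindent{\bf (Step 2)} $\dim\ker K^z\le1$.
Let $\Psi\in\ker K^z$ be a unit vector. Lemma \ref{pull}, applied with the coupling function $\tilde v$, and \eqref{res} give $\|a(k)\Psi\|^2\le400|v(k)|^2/\omega(k)$. With \eqref{Kz} we get $(A+N)[\Psi]\le404\eps<1$. By \eqref{overlap}, the rank one projection $P_A\otimes P_\Omega$ is injective on $\ker K^z$.

\medskip\noindent{\bf (Step 3)} $\ker K^z\ne\{0\}$.
Fix $n$. By dominated convergence there is $l>n$ with
\[
\int_{\omega\ge r_n}|s_{l,0}(v)-s(v)|^2\omega^{-2}dk\le\eps .
\]
Start from $B=0$ at level $l$ and apply Proposition \ref{ind} (2) repeatedly, down to level $n$. Since $C_1\eps\le1$, we find $B_n\in\Bs$ with
\[
|B_n|\le4\eps(r_n),\qquad|s_{n,B_n}(X)-s_{l,0}(X)|\le r_n^{1/2}|X| .
\]
As $r_n\int_{\omega\ge r_n}|v|^2\omega^{-2}\le\eps$, it follows that
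\[
\int_{\omega\ge r_n}|s_{n,B_n}(v)-s(v)|^2\omega^{-2}dk\le4\eps .
\]
Let $\psi_n$ be the normalized ground state of $H_n+B_n$. Lemma \ref{pull} and \eqref{res} give
\[
\big\|\big(a(k)+s_{n,B_n}(v(k))/\omega(k)\big)\psi_n\big\|^2\le400|v(k)|^2/\omega(k).
\]
Hence $\int_{\omega\ge r_n}\|(a(k)-z(k))\psi_n\|^2dk\le22^2\eps$.

Put $\Psi_n:=(W(z_n)^*\psi_n)\otimes\Omega$. By \eqref{shift} and \eqref{Apsi}, $(A+N)[\Psi_n]\le502\eps\le1/2$. So \eqref{overlap} gives
\begin{equation}\label{half}
\|(P_A\otimes P_\Omega)\Psi_n\|^2\ge1/2 .
\end{equation}
On the other hand
\[
H^z[\Psi_n]=H_n[\psi_n]+B_{z-z_n}[\psi_n]+\|\omega^{1/2}(z-z_n)\|^2 .
\]
The last two terms tend to zero, and $H_n[\psi_n]\le E_n(0)+4|B_n|\to E(H)$. Thus $K^z[\Psi_n]\to0$. Any weak limit point of $\Psi_n$ lies in $\ker K^z$, and it is nonzero by \eqref{half}. This proves (1).

\medskip\noindent{\bf (Step 4)} \emph{Proof of (2) and (3).}
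If $z\in L^2$, then $H$ is unitarily equivalent to $H^z$, so $\m(H)=1$.

Conversely, let $\varphi$ be a normalized ground state of $H$. Lemma \ref{pull} and \eqref{res} give
\begin{equation}\label{fluct}
\begin{split}
&(a(k)-z(k))\varphi=-(H-E(H)+\omega(k))^{-1}\tilde v(k)\varphi,\\
&\int\|(a(k)-z(k))\varphi\|^2dk\le400\eps .
\end{split}
\end{equation}
We conclude by the usual argument for the absence of ground states \cite{AHH,DG}. Choose a finite particle vector $\Theta$ with $(\Theta,\varphi)=1$. For $f\in L^2$ supported in a set $\{1/R\le\omega\le R\}$,
\[
|(f,z)|\le|(a^*(f)\Theta,\varphi)|+20\sqrt\eps\,\|\Theta\|\|f\|\le C_\Theta\|f\|,
\]
where $C_\Theta$ does not depend on $R$. Hence $z\in L^2$, and (2) is proved.

Finally $(\varphi,\tilde v(k)\varphi)=0$ by \eqref{ses}, so $(a(k)-z(k))\varphi\perp\varphi$. Therefore
\[
\|a(k)\varphi\|^2=|z(k)|^2+\|(a(k)-z(k))\varphi\|^2,
\]
and (3) follows from \eqref{fluct}.
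\end{proof}

When $z\notin L^2$, $H^z$ is the Hamiltonian in a non-Fock coherent representation. Part (1) thus provides a ground state of the kind anticipated in \cite[Section 1.3]{BBKM}, for every singularity allowed by (A2).

\section{Failure of $\m(H)\le\m(A)$ beyond the critical condition}

\subsection{A model with fifteen modes}

Let $\HH:=\C^5\otimes(\C^2)^{\otimes5}$, of dimension $160$, and let $A:=0$. The basis vectors $|x\rangle$ of $\C^5$ and the five factors $\C^2$ are both labelled by $x\in\Z_5$. For the fifteen indices $j=(x,\alpha)$, $\alpha=1,2,3$, put
\[
w_j:=|x+1\rangle\langle x|\otimes\sigma^{(x)}_\alpha ,
\]
where $\sigma_\alpha^{(x)}$ is a Pauli matrix acting in the $x$th factor.

The group $G:=(U(1)^5\times SU(2)^5)\rtimes\Z_5$ acts irreducibly on $\HH$, by diagonal phases in $\C^5$, by rotations of the factors $\C^2$, and by the simultaneous cyclic shift of all labels. The $w_j$ are orthogonal and have equal norms in the Hilbert--Schmidt product, and conjugation by $G$ preserves their span. We let $G$ act on the one-boson space $\C^{15}$ by the complex conjugate of this representation. Then $G$ commutes with
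\[
h(\kappa):=N+\kappa\sum_j(w_ja_j^*+w_j^*a_j),\qquad\kappa\in\R .
\]
This operator has compact resolvent.

\begin{lemma}\label{finite}
For every $n\ge1$ there is $\kappa>0$ such that the ground state space $V$ of $h(\kappa)$ has the following properties.
\begin{description}
\item[(1)] $V$ is an irreducible representation of $G$, and $\dim V\ge n$.
\item[(2)] Let $\mathcal K$ be any unitary representation of $G$. If $P$ projects onto a subrepresentation of $\HH\otimes\mathcal K$ isomorphic to $V$, then $Pw_jP=0$ for all $j$.
\end{description}
\end{lemma}

\begin{proof}
{\bf (Step 1)} \emph{Reduction to Jacobi matrices.}
We use the Fischer decomposition of Clifford analysis \cite{DSS}, which we derive in the form needed. Let $\mathcal E$ be the tensor product of $\C^2$ with the Fock space over $\C^3$, and let $\mathcal E_\ell$ be its $\ell$-boson subspace. The operator $Z:=\sum_\alpha\sigma_\alpha a_\alpha^*$ commutes with $SU(2)$ and satisfies $Z^*Z+ZZ^*=2N+3$. Put $M_\ell:=\mathcal E_\ell\cap\ker Z^*$. Induction on $p$ gives, for $u\in M_\ell$,
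\[
Z^*Z^pu=\beta_\ell(p)Z^{p-1}u,\qquad
\beta_\ell(p):=\begin{cases}p,&p\text{ even},\\p+2\ell+2,&p\text{ odd}.\end{cases}
\]
Since $\mathcal E_\ell=M_\ell\oplus Z\mathcal E_{\ell-1}$, the space $\mathcal E$ is the orthogonal sum of the spaces $Z^pM_\ell\cong M_\ell$. On them $N=\ell+p$, and $Z$ is the shift $p\to p+1$ with weight $\beta_\ell(p+1)^{1/2}$. By the Clebsch--Gordan rule, $\mathcal E_\ell$ contains each of the spins $\frac12,\frac32,\dots,\ell+\frac12$ once. So $M_\ell$ is irreducible of spin $\ell+\frac12$.

The space $\C^5\otimes\mathcal E^{\otimes5}$ of $h(\kappa)$ is therefore a sum of copies of $M_{\ell_0}\otimes\cdots\otimes M_{\ell_4}$, labelled by $(x,p,\ell)\in\Z_5\times\mathbb N_0^5\times\mathbb N_0^5$. The operator $\sum_jw_ja_j^*$ maps the label $(x,p,\ell)$ to $(x+1,p+e_x,\ell)$, where $e_x$ is the $x$th unit vector. The labels thus fall into half-infinite chains. Each chain starts at a label with $p_{x-1}=0$.

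On the chain starting at $(x,p,\ell)$, $h(\kappa)$ is a Jacobi matrix tensored with the identity. Writing $|\cdot|$ for the sum of the components, its diagonal entries are $|\ell|+|p|+t$, $t\ge0$. Its off-diagonal entries are $\kappa b_t$, where
\begin{equation}\label{bt}
b_{5q+i}^2=\beta_{\ell_{x+i}}(p_{x+i}+q+1)>0,\qquad q\ge0,\quad0\le i<5 .
\end{equation}

\medskip\noindent{\bf (Step 2)} \emph{No accidental degeneracy.}
The lowest eigenvalue of such a Jacobi matrix is simple for all real $\kappa$. It is therefore real analytic on $\R$. In its Rayleigh--Schr\"odinger series the coefficient of $\kappa^{2t+2}$ is
\[
-\frac{b_0^2\cdots b_t^2}{t!\,(t+1)!}+\text{a universal polynomial in }b_0,\dots,b_{t-1}.
\]
Indeed, the only closed walk from $0$ of length at most $2t+2$ that reaches $t+1$ goes straight out and back. So this function of $\kappa$ determines all the $b_t$.

The $b_t$ in turn determine $p_{x+i}$ and $\ell_{x+i}$ for each $i$. In \eqref{bt} the even values give $p_{x+i}$, and the odd values then give $\ell_{x+i}$. Hence two chains have the same lowest eigenvalue for all $\kappa$ only if they are cyclic shifts of each other.

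It follows that, for $\kappa$ outside a countable set, $V$ comes from a single chain and its four shifts. Take such a $\kappa$. Then $V$ has five summands, each irreducible under $SU(2)^5$, and
\[
\dim V=5\prod_y(2\ell_y+2).
\]
Let $N_y$ count the bosons with indices $(y,\alpha)$. The generators of $U(1)^5$ are $|y\rangle\langle y|+N_y-N_{y-1}$. On each chain they take constant integer values with sum $1$. This charge vector is not constant, so its five shifts are distinct. The five summands are thus inequivalent under $U(1)^5\times SU(2)^5$, and $\Z_5$ permutes them transitively. So $V$ is irreducible.

\medskip\noindent{\bf (Step 3)} \emph{The spread $d:=\max_y\ell_y-\min_y\ell_y$ is large.}
Consider the chain with $x=0$, $p=0$ and $\ell=(\lfloor\kappa^2/2\rfloor,0,0,0,0)$. The trial vector $2^{-1/2}(1,-1,0,\dots)$ gives
\begin{equation}\label{up}
E(h(\kappa))\le\ell_0+\tfrac12-\kappa\sqrt{2\ell_0+3}\le\tfrac12-\tfrac12\kappa^2 .
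\end{equation}
Now take any chain, with spread $d$, and let $J$ be the matrix with zero diagonal and off-diagonal entries $b_t$. With $b_{-1}=b_{-2}=0$, the Schwarz inequality gives
\[
\|Ju\|^2\le\sum_t(b_{t-2}^2+b_{t-1}^2+b_t^2+b_{t+1}^2)|u_t|^2 .
\]
Let $(x',p',\ell)$ be the label of the site $t$. The four weights belong to four different indices $y$, and each square is at most $p'_y+2\ell_y+3$. Since $\min_y\ell_y\ge|\ell|/5-d$, the sum of the four squares is at most
\[
|p'|+2|\ell|-2\min_y\ell_y+12\le\tfrac85(|p'|+|\ell|)+2d+12 .
\]
For a unit vector $u$ we thus get
\[
N[u]+\kappa J[u]\ge N[u]-\kappa\big(\tfrac85N[u]+2d+12\big)^{1/2}\ge-\tfrac25\kappa^2-\tfrac58(2d+12).
\]
Comparison with \eqref{up} shows that the chains of $V$ have $d\ge\frac2{25}\kappa^2-7$. Choose $\kappa$ so large that $d\ge n$. Then (1) holds.

\medskip\noindent{\bf (Step 4)} \emph{The selection rule.}
The range of $P$ splits into five summands in the same way as $V$. The operator $w_{(x,\alpha)}$ changes the $U(1)^5$ charge, so it has no matrix elements within a summand.

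Since $\ell$ is not constant, two different shifts of $\ell$ are different vectors with the same sum. They differ in at least two places, hence at some $y\ne x$. The two summands then have different spins under the $y$th copy of $SU(2)$, which commutes with $w_{(x,\alpha)}$. So there are no matrix elements between different summands either.
\end{proof}

\begin{lemma}\label{schur}
Let $T$ be self-adjoint, bounded from below and $G$-invariant. Let $Y\subset Q(T)$ be an irreducible subrepresentation of dimension $d$. Suppose that $T[u]<\mu_{d+1}(T)$ for all unit vectors $u\in Y$. Then $E(T)$ is an isolated eigenvalue, and its eigenspace is isomorphic to $Y$.
\end{lemma}

\begin{proof}
The spectral projection of $T$ for $(-\infty,\mu_{d+1}(T))$ has rank at most $d$, commutes with $G$, and is injective on $Y$. Its range is therefore isomorphic to $Y$. By Schur's lemma $T$ is scalar on this range.
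\end{proof}

\subsection{Main theorem III}

In this subsection we write $H_g$ for $H$.

\begin{theorem}\label{main3}
Let $F:(0,\infty)\to(0,\infty)$ be nondecreasing with $\limsup_{r\downarrow0}F(r)/r=\infty$. Let $\HH=\C^{160}$, $A=0$, $M=\R^3$ and $\omega(k)=|k|$. There are a compactly supported, square integrable $v$ satisfying (A2), and a sequence of positive numbers $g_n\to0$, such that
\[
\eps(r)\le F(r)\quad\text{for all }r>0,\qquad\m(H_{g_n})\ge n\quad\text{for all }n .
\]
\end{theorem}

\begin{proof}
Let $\kappa_n$ and $V_n$ be given by Lemma \ref{finite}. Fix fifteen orthonormal functions $Y_j$ on the unit sphere. Let $G$ act on their span as on $\C^{15}$, and trivially on its orthogonal complement. This defines an action on $L^2(\R^3)$ that commutes with $\omega$.

We shall choose numbers $0<g_n\le1/n$, $0<\eta_n\le1$ and $0<\omega_n\le\omega_{n-1}/4$, with $\omega_0:=1$. They define disjoint shells
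\[
\Sigma_n:=\{\omega_n\le|k|\le(1+\eta_n)\omega_n\}.
\]
Let $f_n$ be a radial function supported in $\Sigma_n$ with $\|f_nY_j\|=1$, and set
\[
v:=\sum_n\lambda_nf_n\sum_jY_jw_j,\qquad\lambda_n:=\kappa_n\omega_n/g_n .
\]
Let $H^{(n)}_g$ be the Hamiltonian containing only the modes in $\Sigma_1\cup\dots\cup\Sigma_n$, with $H^{(0)}_g=0$. It is $G$-invariant, and
\[
H^{(n)}_g=H^{(n-1)}_g+\Hf^{\Sigma_n}+g\lambda_n\phi_n,\qquad
\phi_n:=\sum_j\big(w_ja^*(f_nY_j)+w_j^*a(f_nY_j)\big).
\]
We arrange by induction on $n$ that the following holds.
\begin{description}
\item[(I$_n$)] For each $i\le n$, the ground state energy of $H^{(n)}_{g_i}$ is isolated, and its eigenprojection $P_i^{(n)}$ has range isomorphic to $V_i$. For $i<n$, $\|P^{(n)}_i-P^{(n-1)}_i\otimes P_\Omega\|\le2^{-n}$.
\end{description}
Suppose that the first $n-1$ shells are fixed. In Steps 1 and 2, $N$ counts the bosons in $\Sigma_n$.

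\medskip\noindent{\bf (Step 1)} \emph{Choice of $g_n$ and $\eta_n$.}
At $g=0$ the ground state space of $H_g^{(n-1)}$ is $\HH\otimes\Omega$. It is irreducible, and the gap above it is at least $\omega_{n-1}$. By regular perturbation theory and Lemma \ref{schur}, the ground state projection $P(g)$ tends in norm to $P(0)=1\otimes P_\Omega$, and for small $g$,
\[
K_g:=H_g^{(n-1)}-E(H_g^{(n-1)})\ge\tfrac12\omega_{n-1}(1-P(g)).
\]

Consider $\hat h:=N+\kappa_n\phi_n-E(h(\kappa_n))$ in $\HH\otimes\FF_{\Sigma_n}$. Whatever $\omega_n$, $\eta_n$ and $f_n$ are, it is the sum of $h(\kappa_n)-E(h(\kappa_n))$ and the number operator of the uncoupled modes. Hence $\hat h\ge\delta(1-\Pi)$, where $\Pi$ projects onto $\ker\hat h\cong V_n$ and $\delta\in(0,1]$ depends only on $\kappa_n$.

Put $T:=\omega_n^{-1}\big(H^{(n)}_{g_n}-E(H^{(n-1)}_{g_n})\big)-E(h(\kappa_n))$. Then
\[
\omega_n^{-1}K_{g_n}+\hat h\le T\le\omega_n^{-1}K_{g_n}+\hat h+\eta_nN .
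\]
The projections $P(0)$ and $\Pi$ commute, and their product has rank $\dim V_n$. So
\[
T\ge\delta(1-P(g_n))+\delta(1-\Pi)\ge\delta(1-P(0)\Pi)-\delta\|P(g_n)-P(0)\| .
\]
For small $g_n$ this gives $\mu_{\dim V_n+1}(T)\ge\delta/2$.

For small $g_n$ the space $Y:=P(g_n)\,{\rm Ran}(P(0)\Pi)$ is isomorphic to $V_n$, and $K_{g_n}$ vanishes on it. Since $P(g_n)$ commutes with $N$, we have
\[
\|(N+1)^{1/2}(P(g_n)u-u)\|\le\|P(g_n)-P(0)\|\,\|(N+1)^{1/2}u\|
\]
for $u\in{\rm Ran}(P(0)\Pi)$. As $\hat h[u]=0$, the form of $\hat h+\eta_nN$ on unit vectors of $Y$ tends to zero as $g_n,\eta_n\to0$, uniformly in $\omega_n$. Fix $g_n$ and $\eta_n$ so small that it is below $\delta/2$. Lemma \ref{schur} now gives (I$_n$) for $i=n$, for every choice of $\omega_n\le\omega_{n-1}/4$.

\medskip\noindent{\bf (Step 2)} \emph{Choice of $\omega_n$.}
Let $i<n$. Put $P:=P_i^{(n-1)}$, and let $\Delta>0$ be the gap of $H^{(n-1)}_{g_i}$. By Lemma \ref{finite} (2), $P\phi_nP=0$. Hence
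\[
|\phi_n[\Psi]|\le C\|(1-P)\Psi\|\,\|(N+1)^{1/2}\Psi\|,
\]
and consequently
\[
g_i\lambda_n\phi_n\ge-\tfrac\Delta2(1-P)-\theta\omega_n(N+1),\qquad
\theta:=\frac{C^2g_i^2\kappa_n^2}{2\Delta g_n^2}\,\omega_n .
\]
For small $\omega_n$ we have $\omega_n\le\Delta/2$ and $\theta<1/2$. Then
\[
H^{(n)}_{g_i}-E(H^{(n-1)}_{g_i})\ge\omega_n\big((1-\theta)(1-P\otimes P_\Omega)-\theta\big).
\]
The form on the left vanishes on ${\rm Ran}(P\otimes P_\Omega)$. By Lemma \ref{schur}, the ground state energy of $H^{(n)}_{g_i}$ is isolated and its eigenspace is isomorphic to $V_i$.

The same inequality gives $\|(1-P\otimes P_\Omega)P_i^{(n)}\|^2\le2\theta$. The two projections have equal finite rank, so $\|P_i^{(n)}-P\otimes P_\Omega\|^2\le2\theta$. Thus (I$_n$) holds for all sufficiently small $\omega_n$. By the hypothesis on $F$ we can choose such an $\omega_n$ for which also
\begin{equation}\label{size}
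\int_{\Sigma_n}\frac{|v|^2}\omega dk\le\frac{225\lambda_n^2}{\omega_n}=\frac{225\kappa_n^2}{g_n^2}\,\omega_n\le2^{-n}F(\omega_n).
\end{equation}

\medskip\noindent{\bf (Step 3)} \emph{The limit.}
By \eqref{size}, $\eps\le F(1)$ and $\eps(r)\le\sum_{\omega_n<r}2^{-n}F(\omega_n)\le F(r)$. Since $v$ is supported in $\{|k|\le1\}$, it is square integrable. As $A=0$, $\gamma$ is arbitrary, and $H_g$ is defined for every $g$.

Fix $i$, and extend $P_i^{(n)}$ by the vacuum projection of all remaining modes. By (I$_n$) these projections converge in norm to a projection $P_i$ of rank $\dim V_i\ge i$. Unit vectors in the range of $P_i^{(n)}$ have energy $E(H_{g_i}^{(n)})$, which tends to $E(H_{g_i})$ by \eqref{basic}. The form of $H_{g_i}-E(H_{g_i})$ is closed and nonnegative. Hence the range of $P_i$ consists of ground states of $H_{g_i}$.
\end{proof}

Splitting each $w_j$ into real and imaginary parts shows that this example is a GSB model in the sense of \cite{AH}. Theorems \ref{main1} and \ref{main3} together give a dichotomy. For nondecreasing positive $F$, the hypothesis $\eps(r)\le F(r)$ guarantees $\m(H)\le\m(A)$ at small coupling, for all systems with (A1), (A2) and (Gap), if and only if $F(r)=O(r)$ as $r\downarrow0$.

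\section{Examples}

\subsection{GSB models}

A GSB model has $v(k)=\sum_{j=1}^J\lambda_j(k)B_j$. Here the $B_j$ are symmetric and $A^{1/2}$-bounded, and $\lambda_j/\sqrt\omega\in L^2$. Thus (A2) holds.

\begin{corollary}
For a GSB model with (A1) and (Gap), the following hold for all sufficiently small $|g|$.
\begin{description}
\item[(1)] If $\int_{\omega<r}|\lambda_j|^2/\omega=O(r)$ for all $j$, then $\m(H)\le\m(A)$.
\item[(2)] If $\m(A)=1$, then $\m(H)\le1$, and every ground state lies in $D(N^{1/2})$.
\item[(3)] Suppose that $\m(A)=1$ and that a unitary $U$ satisfies $UAU^*=A$ and $UB_jU^*=-B_j$ for all $j$. Then $H$ has a unique ground state.
\end{description}
\end{corollary}

\begin{proof}
Parts (1) and (2) follow from Theorems \ref{main1} and \ref{main2}. In case (3), $U\otimes(-1)^N$ transforms $H+tB_j$ into $H-tB_j$. Hence $s(B_j)=0$ and $z=0$.
\end{proof}

Part (3) extends the weak coupling existence theorem of \cite{HHS1,HHS2} from the two-level model to all GSB models with such a parity.

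\subsection{Degeneracies lifted at second order}

Under (Gap), define the level shift matrix $\Lambda$ on ${\rm Ran}\,P_A$ by
\[
(u,\Lambda u):=\int\|(A+\omega(k))^{-1/2}v(k)u\|^2dk .
\]
Let $m_2\le\m(A)$ be the multiplicity of its largest eigenvalue. The case $m_2=1$ is the one studied in \cite{HL1} under an infrared condition.

\begin{theorem}\label{second}
Assume (A1), (A2) and (Gap). The following hold for all sufficiently small $g\ne0$.
\begin{description}
\item[(1)] Under (C), $\m(H)\le m_2$.
\item[(2)] If $m_2=1$, then the functional $s$ and the function $z$ of Theorem \ref{main2} exist. Moreover $\m(H)=1$ if $z\in L^2$, $\m(H)=0$ otherwise, and every ground state lies in $D(N^{1/2})$.
\end{description}
\end{theorem}

\begin{proof}
Take $\gamma\le\mu_{\m(A)+1}(A)$ and $r:=|g|\le\gamma$. We first show that $K(r)$ has a gap of order $g^2$ above its lowest $m_2$ levels.

In $\HH\otimes\FF_{[r,\infty)}$ write $\Psi=u\otimes\Omega+\Psi'$ with $u\in{\rm Ran}\,P_A$ and $(P_A\otimes P_\Omega)\Psi'=0$. Then $H_0[\Psi']\ge r\|\Psi'\|^2$, and \eqref{basic} gives
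\[
|g\Phi(v)[\Psi']|\le\theta H_0[\Psi'],\qquad\theta:=3(1+\eps)^{1/2}|g|^{1/2}.
\]
Let $\xi_u$ be the one-boson vector $1_{\{\omega\ge r\}}(A+\omega)^{-1}vu$. Then $H_0[\xi_u]$ increases to $(u,\Lambda u)$ as $r\downarrow0$, and
\[
H(r)[\Psi]=H(r)[\Psi']+2g\,{\rm Re}(H_0^{1/2}\xi_u,H_0^{1/2}\Psi').
\]
Take $\Psi'=-g\xi_u$, where $u$ is a unit eigenvector for the largest eigenvalue of $\Lambda$. Since $\|g\xi_u\|^2\le|g|\eps$, this gives $E(H(r))\le-g^2(\|\Lambda\|-o(1))$. For general $\Psi$, completing the square gives
\[
H(r)[\Psi]\ge\theta r\|\Psi'\|^2-\frac{g^2}{1-2\theta}(u,\Lambda u).
\]
Now $\theta\to0$ and $\theta r/g^2\to\infty$. So there is $b>0$ such that $\mu_{m_2+1}(K(r))\ge bg^2$ for small $g\ne0$.

Regard $H-E(H(r))$ as a linearly coupled system with the data
\[
A':=K(r),\qquad\gamma':=bg^2\le\gamma,\qquad M':=\{\omega<r\}.
\]
By \eqref{AK} the new norm of $v(k)$ is at most $\sqrt2\,|v(k)|$. Hence $\eps'(t)\le2\eps(\min\{t,|g|\})$ for all $t>0$, and $g^2\eps'/\gamma'\le2\eps(|g|)/b\to0$. Under (C) we also have $g^2\sup_t\eps'(t)/t\to0$. So Theorem \ref{main1} gives (1), and Theorem \ref{main2} gives (2). The modes with $\omega\ge r$ do not affect (2), since on them $z$ is square integrable and $N\le\Hf/r$.
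\end{proof}

\subsection{The Pauli--Fierz model}

Lemma \ref{abstract} also covers the quadratic example of \cite{H}. Let $M=\R^3\times\{1,2\}$, $\omega(k)=|k|$ and $\HH=L^2(\R^3;\C^2)$. In units where the electron mass is $1/2$,
\[
H_{\rm PF}:=\big(\sigma\cdot(p-e\mathbf A)\big)^2+V+\Hf ,
\]
where $\mathbf A$ is the quantized vector potential with form factor $\hat\varphi/\sqrt{2\omega}$.
\begin{description}
\item[(PF)] $|V|\le ap^2+b$ with $a<1$, and $h_{\rm p}:=p^2+V$ has a discrete ground state energy. Moreover $\hat\varphi/\sqrt\omega,\ \hat\varphi/\omega\in L^2$ and $\int_{|k|<r}|\hat\varphi|^2\omega^{-2}dk=O(r)$.
\end{description}
For small $e$ the operator $H_{\rm PF}$ is defined by the KLMN theorem. The following bound is proved in \cite{H} under additional smoothness and binding assumptions.

\begin{theorem}
Under (PF), $\m(H_{\rm PF})\le2\,\m(h_{\rm p})$ for all sufficiently small $|e|$.
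\end{theorem}

\begin{proof}
Let $\gamma$ be the gap of $h_{\rm p}$. In this proof constants may depend on $V$ and $\hat\varphi$, but not on $e$ or on the cutoffs. Let $\mathbf A_S$ be the part of $\mathbf A$ with modes in $S$. Put $D(r):=\sigma\cdot(p-e\mathbf A_{[r,\infty)})$, and define $H(r)$ and $K(r)$ as before.

Let $r'<r_n$ and $S=[r',r_n)$. The standard bounds on creation and annihilation operators and (PF) give $(\sigma\cdot\mathbf A_S)^2\le C\rho_n(\Hf^S+\rho_n)$. Hence
\begin{align}
D(r')^2&\ge(1-|e|\rho_n)D(r_n)^2-C|e|(\Hf^S+\rho_n),\label{pf1}\\
E(H(r'))&\le E(H(r_n))+Ce^2\rho_n^2 .\label{pf2}
\end{align}
The second inequality comes from trial vectors $\Psi\otimes\Omega$.

The case $n=0$ of \eqref{pf1} gives $|V|\le a'(D(r)^2+\Hf^{[r,\infty)})+C$ for small $e$, with a fixed $a'<1$. Together with the case $n=0$ of \eqref{pf2} this yields $D(r)^2\le C(K(r)+1)$ for all $r$. Inserting this bound in \eqref{pf1} and using \eqref{pf2}, we obtain
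\[
K(r')\ge(1-C|e|)\big(K(r_n)+\Hf^S\big)-C|e|\rho_n .
\]
For small $e$ this implies \eqref{hyp}. Lemma \ref{abstract} with $m=2\,\m(h_{\rm p})$ completes the proof.
\end{proof}

\subsection{Concluding remarks}

All our results concern weak coupling. Apart from Lemma \ref{abstract} and the Pauli--Fierz example they concern linear couplings, whereas the abstract theorem of \cite{H} allows other interactions under its integrability hypothesis.

The example in Theorem \ref{main3} has $\m(A)=160$, and by Theorem \ref{main2} there is none with $\m(A)=1$. We do not know the smallest value of $\m(A)$ for which the bound can fail. We also do not know whether it can fail for a pure power $|v(k)|\sim|k|^{-a}$ with $1/2<a<1$.

\end{document}
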